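\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vm}{\vec{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakc}{\rightharpoonup}
\newcommand{\ssubset}{\subset\!\subset}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mec}{\mathrm{mec}}
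\newcommand{\nem}{\mathrm{nem}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\imT}{im_T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the relaxation theorem for nematic elastomers by averaging over translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mora-Corral and Oliva computed the relaxation of a model for nematic elastomers that couples a nonlinear elastic energy with an Oseen--Frank energy on the deformed body. The deformations lie in $W^{1,p}$ with $p>n-1$, preserve orientation or volume, and open no cavities. We give a simpler proof of their theorem, under weaker assumptions. The upper bound for both energies comes from a single identity, which gives the exact mean energy of a microstructure over all translations of its grid. The lower bound comes from the area formula, the degree and Jensen's inequality. No deformation is inverted, not even locally.
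\end{abstract}

\section{Introduction}

A nematic elastomer is a rubber whose polymer chains carry rod-like molecules with a common local orientation. Its state is described by a deformation $u:\Om\to\Rn$ and a unit vector field $\vn$, the director, which lives on the deformed body. In the model of Barchiesi and DeSimone \cite{BD}, as generalized in \cite{BHM,MO}, the energy is $I=I_{\mec}+I_{\nem}$, where
\[
 I_{\mec}(u,\vn)=\int_\Om W(Du(x),\vn(u(x)))\dd x,\qquad
 I_{\nem}(u,\vn)=\int_{u(\Om)}V(\vn(y),D\vn(y))\dd y .
\]
The density $W$ is finite only when $\det Du>0$ or, for incompressible materials, when $\det Du=1$.

Without convexity assumptions, minimizing sequences may develop microstructure. Mora-Corral and Oliva \cite[Th.\ 8.1]{MO} proved that the effective energy is obtained by replacing $W$ with its quasiconvexification $W^{qc}$ and $V$ with its tangential quasiconvexification $V^{tqc}$, provided that $W^{qc}$ is polyconvex. Their deformations belong to the class $\Ap$ of $W^{1,p}$ maps without cavitation, $p>n-1$. The purpose of this paper is to give a simpler proof of that theorem, covering the compressible and incompressible cases at once.

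The upper bound of \cite{MO} adapts a construction of Conti and Dolzmann \cite{CD}. Near a Lebesgue point of $Du$, the map $u$ is composed with an almost optimal Lipschitz map. The resulting errors are estimated on several exceptional sets, and the procedure is iterated along a sequence of coverings. This requires the continuity of $W^{qc}$ and, in order to remain in $\Ap$, the Sobolev regularity of the inverse of the Lipschitz map. The nematic term is relaxed by the theorem of Dacorogna \emph{et al.}\ \cite{DFMT}, and the lower bound rests on the local invertibility theory of Barchiesi \emph{et al.}\ \cite{BHM}. Scilla and Stroffolini \cite{SS} later carried this scheme over to Orlicz--Sobolev spaces. Related results are the extension of \cite{CD} to densities $W(x,u,Du)$ by Cicalese and Fusco \cite{CF}, and the upper bound for incompressible homogenization by Ruf and Sch\"affner \cite{RS}.

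We keep two ideas of \cite{CD}: to compose $u$ with a Lipschitz map on the inside, and to translate that map generically. There, the translation serves to justify the chain rule and to bound an error term. Our observation is that averaging over translations computes the whole energy. Let $\vp$ be Lipschitz and periodic with cell $Q=(0,1)^n$, and let $v_a(x)=x+\ve\vp(x/\ve-a)$. If we disregard the boundary of $\Om$, Fubini's theorem gives
\[
 \int_Q I_{\mec}(u\circ v_a,\vn)\dd a=\int_\Om\int_Q W\big(Du(x)(\Id+D\vp(z)),\vn(u(x))\big)\dd z\dd x .
\]
The infimum of the inner integral over $\vp$ is $W^{qc}(Du(x),\vn(u(x)))$, so it only remains to let $\vp$ vary from cell to cell. Since $Du$ is never compared with a constant matrix, the error estimates and the coverings disappear. The same identity shows that $u\circ v_a\in\Ap$ for a.e.\ $a$. Combined with the projection onto the sphere used in \cite{DFMT}, it also relaxes the nematic term. Averaging over the position of a grid is a classical device (see \cite{FF}, and \cite{ZP} in homogenization), and the cell-by-cell change of variables is that of periodic unfolding \cite{CDG}.

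For the lower bound we prove that $\vn_j\circ u_j$ converges in measure, and then use the standard Young measure argument. The route through the convergence of compositions was taken by Bresciani \cite{Br}, who used local inverses, and by Bresciani \emph{et al.}\ \cite{BFM} for a.e.\ injective maps. Here that convergence follows from the $L^1$ convergence of the multiplicity functions.

Apart from textbook material on Sobolev spaces and the degree, we quote only the basic properties of Young measures (Proposition \ref{pr:Young}), the area formula \eqref{eq:area}, and three facts about restrictions to hypersurfaces (Proposition \ref{pr:good}). No result of \cite{MO}, \cite{CD} or \cite{DFMT} is used. Three assumptions of \cite{MO} turn out to be unnecessary: the coercivity in the cofactor, the rate of blow-up as $\det F\to0$, and the modulus of continuity of $W$ in the director.

Section \ref{se:notation} fixes the notation. Section \ref{se:qc} deals with the energy densities, and Section \ref{se:Ap} with the class $\Ap$. Compactness and the lower bound are proved in Section \ref{se:lower}. Section \ref{se:average} contains the averaging identity, from which Section \ref{se:recovery} obtains the recovery sequence. The relaxation theorem is stated and proved in Section \ref{se:relax}.

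\section{General notation}\label{se:notation}

Throughout, $n\ge2$, $p>n-1$, $s>1$, and $\Om\subset\Rn$ is a bounded Lipschitz domain. We put $Q=(0,1)^n$ and call $\La$ the set of Lipschitz maps $\vp:\bar Q\to\Rn$ that vanish on $\partial Q$.

The letter $G$ stands for $\{F\in\Rnn:\det F>0\}$ in the compressible case and for $SL(n)$ in the incompressible case. In both cases $G$ is a group. We write $\Id$ for the identity matrix, $\adj F$ for the adjugate of $F$, and $M(F)\in\R^\tau$ for the list of all its minors. For $\vm\in\Sn$, the projection onto the tangent space at $\vm$ is $P_{\vm}=\Id-\vm\otimes\vm$, and
\[
 T^n\Sn:=\{(\vm,\zeta)\in\Sn\times\Rnn: P_{\vm}\zeta=\zeta\}.
\]
A Sobolev map $\vn$ with values in $\Sn$ satisfies $(\vn,D\vn)\in T^n\Sn$ a.e.

We work with Borel representatives of measurable functions, and do not relabel subsequences. The sign $\lesssim$ denotes an inequality up to a constant factor.

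\section{Polyconvexity and the two quasiconvexifications}\label{se:qc}

The following assumptions are in force in the whole paper, for some $c>0$.

\begin{itemize}
\item[(W)] $W:G\times\Sn\to[0,\infty)$ is continuous and
\[
 \tfrac1c\,\omega(F)-c\le W(F,\vm)\le c\,\omega(F),\qquad \omega(F):=1+|F|^p+\theta(\det F),
\]
where $\theta:(0,\infty)\to[0,\infty)$ is convex and satisfies
\[
 \theta(t_1t_2)\le c\,(1+\theta(t_1))(1+\theta(t_2)),\qquad
 \lim_{t\to0}\theta(t)=\lim_{t\to\infty}\frac{\theta(t)}t=\infty .
\]
\item[(V)] $V:T^n\Sn\to[0,\infty)$ is continuous and $\frac1c|\zeta|^s-c\le V(\vm,\zeta)\le c|\zeta|^s+c$.
\end{itemize}

Condition (V) is that of \cite{MO}. Each of the conditions (W) and (W$_1$) of \cite{MO} implies our (W); for the incompressible condition (W$_1$), take $\theta(t)=t^2+t^{-1}$. We extend $W$, $V$ and $\omega$ by $\infty$ to all matrices and vectors. These extensions are lower semicontinuous. Moreover,
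\begin{equation}\label{eq:submult}
 \omega(FA)\lesssim\omega(F)\,\omega(A),\qquad F,A\in G .
\end{equation}

\begin{defn}
A Borel function $f:\Rnn\to[0,\infty]$ is polyconvex if $f=\Phi\circ M$ for a convex $\Phi:\R^\tau\to\R\cup\{\infty\}$. The quasiconvexification of a Borel function $f:\Rnn\to[0,\infty]$ is
\[
 f^{qc}(F):=\inf_{\vp\in\La}\int_Q f(F+D\vp)\dd z .
\]
For functions of $(F,\vm)$, both notions refer to $F$. The tangential quasiconvexification of $V$ is
\[
 V^{tqc}(\vm,\zeta):=\inf_{\vp\in\La}\int_Q V(\vm,\zeta+P_{\vm}D\vp)\dd z,\qquad(\vm,\zeta)\in T^n\Sn .
\]
\end{defn}

These are the envelopes of \cite{MO}. Indeed, $P_{\vm}\vp$ runs over all test maps with values in the tangent space. A ball can replace $Q$, since each of the two sets is filled, up to a null set, by disjoint scaled copies of the other.

The means over $Q$ of $F+D\vp$ and $\det(F+D\vp)$ are $F$ and $\det F$, so Jensen's inequality yields
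\begin{equation}\label{eq:Wqc}
 \tfrac1c\,\omega(F)-c\le W^{qc}(F,\vm)\le W(F,\vm).
\end{equation}

Countably many test maps suffice to compute the envelopes, which are therefore Borel.

\begin{lem}\label{le:countable}
There are sequences $\{\vp_i\}_{i\ge0}$ and $\{\psi_i\}_{i\ge0}$ in $\La$, with $\vp_0=\psi_0=0$ and $\omega(\Id+D\vp_i)\in L^1(Q)$, such that
\[
 W^{qc}(F,\vm)=\inf_i\int_QW(F(\Id+D\vp_i),\vm)\dd z,\qquad
 V^{tqc}(\vm,\zeta)=\inf_i\int_QV(\vm,\zeta+P_{\vm}D\psi_i)\dd z
\]
on $G\times\Sn$ and $T^n\Sn$, respectively.
\end{lem}
\begin{proof}
For $F\in G$, the map $\vp\mapsto F\vp$ is a bijection of $\La$. Hence $W^{qc}$ is the infimum of the functions $W_\vp(F,\vm):=\int_QW(F(\Id+D\vp),\vm)\dd z$. If $W_\vp(F,\vm)$ is finite, then
\[
 \omega(\Id+D\vp)\lesssim\omega(F^{-1})\,\omega(F(\Id+D\vp))\in L^1(Q),
\]
so we may keep only those $\vp$ with $\omega(\Id+D\vp)\in L^1(Q)$. For them, $W_\vp$ is continuous on $G\times\Sn$, by \eqref{eq:submult} and dominated convergence. For each rational $r$, the open sets $\{W_\vp<r\}$ have a countable subfamily with the same union. The maps $\vp$ so selected, together with $0$, form the first sequence. The integrals defining $V^{tqc}$ are continuous in $(\vm,\zeta)$, so the same selection gives the second.
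\end{proof}

The function $\Phi$ in the definition of polyconvexity need not be lower semicontinuous. We recall why Jensen's inequality still holds.

\begin{lem}\label{le:Jensen}
If $f$ is polyconvex and $\nu$ is a probability measure on $\Rnn$ with $\int M\dd\nu=M(F)$, then $f(F)\le\int f\dd\nu$.
\end{lem}
\begin{proof}
We may assume that $f<\infty$ $\nu$-a.e. Let $L$ be the smallest affine space that contains $M(A)$ for $\nu$-a.e.\ $A$. Then $M(F)$ is interior, relative to $L$, to the convex set $L\cap\{\Phi<\infty\}$. Otherwise, some nonconstant affine function on $L$ would be nonnegative on that set and zero at $M(F)$, hence zero at $\nu$-a.e.\ $M(A)$, contradicting the minimality of $L$. So $\Phi|_L$ has an affine minorant that touches it at $M(F)$, and we integrate this minorant.
\end{proof}

We shall use the following standard facts on Young measures.

\begin{prop}\label{pr:Young}
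Let $\Om'\subset\Rn$ be open and bounded, and let $1<r<\infty$. Suppose that $w_j\weakc w$ in $W^{1,r}(\Om',\Rn)$ and that $\vm_j\to\vm$ in measure in $\Om'$. Then, for a subsequence, there is a measurable family $\{\nu_x\}_{x\in\Om'}$ of probability measures on $\Rnn$ such that:
\begin{enumerate}[a)]
\item For every lower semicontinuous $f:\Rnn\times\Rn\to[0,\infty]$,
\[
 \liminf_{j\to\infty}\int_{\Om'}f(Dw_j,\vm_j)\dd x\ge\int_{\Om'}\int f(A,\vm(x))\dd\nu_x(A)\dd x .
\]
\item If $f:\Rnn\to\R$ is continuous and $f(Dw_j)$ converges weakly in $L^1$, its limit is $x\mapsto\int f\dd\nu_x$.
\item For a.e.\ $x$, every continuous $f$ with $0\le f\lesssim1+|\cdot|^r$ satisfies $\int f\dd\nu_x\ge f^{qc}(Dw(x))$.
\end{enumerate}
\end{prop}

For \emph{a)} and \emph{b)}, see \cite[Sect.\ 3]{Mu99} or \cite[Ch.\ 4]{Ri}. Part \emph{c)} is the Jensen inequality of Kinderlehrer and Pedregal \cite{KP}, applied to the quasiconvex function $f^{qc}\le f$. The null set is independent of $f$ because a.e.\ $\nu_x$ is a homogeneous gradient Young measure; see \cite[Ch.\ 5 and Sect.\ 7.1]{Ri}.

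\section{Class $\Ap$}\label{se:Ap}

We first recall the admissible deformations and their images, and then prove the three properties of them that we need.

\subsection{Definitions and known results}

\begin{defn}
The class $\Ap$ consists of the maps $u\in W^{1,p}(\Om,\Rn)$ such that $\det Du\in L^1(\Om)$, $\det Du>0$ a.e., and, in the sense of distributions in $\Om$,
\begin{equation}\label{eq:div}
 \Div\big[(\adj Du)\,(g\circ u)\big]=(\det Du)\,(\Div g)\circ u\qquad\text{for all }g\in C^1_c(\Rn,\Rn).
\end{equation}
\end{defn}

Every Lipschitz map satisfies \eqref{eq:div}; this is Piola's identity.

For $u\in\Ap$ and a measurable $A\subset\Om$, let $N(u,A,y)$ be the number of points of $A$ at which $u$ is approximately differentiable and takes the value $y$. The area formula (see \cite{Ha} or \cite[Prop.\ 2.6]{MS}) states that
\begin{equation}\label{eq:area}
 \int_A(b\circ u)\det Du\dd x=\int_{\Rn}b(y)\,N(u,A,y)\dd y\qquad\text{for all Borel }b\ge0 .
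\end{equation}
In particular, preimages of null sets under $u$ are null.

Let $\U_u$ be the family of \emph{good open sets} of \cite[Sect.\ 2]{BHM}. These are the open sets $U\ssubset\Om$ of class $C^2$ such that $u|_{\partial U}\in W^{1,p}(\partial U,\Rn)$ and $\partial U$ satisfies certain genericity conditions among its parallel surfaces. We use those conditions only through Proposition \ref{pr:good} below. On $\partial U$ we always take the continuous representative of $u$. It determines the degree $\deg(u,U,\cdot)$, which is locally constant in $\Rn\setminus u(\partial U)$. The topological images are the open sets
\[
 \imT(u,U):=\{y\notin u(\partial U):\deg(u,U,y)\ne0\},\qquad\imT(u,\Om):=\bigcup_{U\in\U_u}\imT(u,U),
\]
and $\imT(u,\Om)$ is the meaning given to $u(\Om)$. In \cite[Def.\ 4.3]{MO} only the Sobolev regularity on $\partial U$ is mentioned. As the results of \cite{BHM} are applied there to those sets, we understand that definition in the sense of \cite{BHM}.

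\begin{prop}\label{pr:good}
Let $u\in\Ap$.
\begin{enumerate}[a)]
\item If $U\ssubset\Om$ is open and smooth, then $\{x:\dist(x,U)<t\}\in\U_u$ for a.e.\ $t\in(0,\delta)$, where $\delta>0$ does not depend on $u$.
\item If $U\in\U_u$, then $|u(\partial U)|=0$, and $u|_{\partial U}$ maps $\Ha$-null sets to $\Ha$-null sets.
\item If $U\in\U_u$, then $\deg(u,U,\cdot)=N(u,U,\cdot)$ a.e.
\end{enumerate}
\end{prop}

Part \emph{a)} is the usual slicing property \cite[Sect.\ 2]{BHM}. Part \emph{b)} is due to Marcus and Mizel \cite{MM}; see also \cite[Sect.\ 2]{MS}. Part \emph{c)} is in \cite[Th.\ 4.1]{BHM}. It comes from integrating \eqref{eq:div} over $U$: the right-hand side gives $\int N\Div g$, and the boundary term is the classical expression for $\int\deg\,\Div g$. By Lemma \ref{le:image} below, all families $\U_u$ with these three properties lead to the same functionals.

\subsection{Images and weak limits}

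Fix smooth open sets $U^0\ssubset U^1\ssubset\cdots$ with union $\Om$. Choose $\delta_k>0$ smaller than the number $\delta$ of Proposition \ref{pr:good}\,\emph{a)} for $U^k$, and than the width of a tubular neighbourhood of $\partial U^k$ in $\Om$. Set
\[
 U_t:=\{x:\dist(x,U^k)<(t-k)\delta_k\},\qquad k<t\le k+1 .
\]
Each compact subset of $\Om$ lies in $U_t$ for all large $t$, and each $u\in\Ap$ satisfies $U_t\in\U_u$ for a.e.\ $t$. The first lemma says that the sets $U_t$ recover the deformed configuration up to a removable set.

\begin{lem}\label{le:image}
Let $u\in\Ap$, let $J\subset\{t:U_t\in\U_u\}$ contain almost every sufficiently large $t$, and put $O:=\bigcup_{t\in J}\imT(u,U_t)$. Then $O$, $\imT(u,\Om)$ and $\{N(u,\Om,\cdot)>0\}$ agree up to null sets, their measure is at most $\int_\Om\det Du\dd x$, and $W^{1,s}(O)=W^{1,s}(\imT(u,\Om))$.
\end{lem}
\begin{proof}
Each of $O$ and $\imT(u,\Om)$ is the union of countably many sets $\imT(u,U)$, where the sets $U$ can be taken to cover $\Om$. So the first two claims follow from Proposition \ref{pr:good}\,\emph{c)} and \eqref{eq:area}.

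Thus $Z:=\imT(u,\Om)\setminus O$ is null, and so is $u^{-1}(Z)$. By Fubini's theorem, $\Ha(\partial U_t\cap u^{-1}(Z))=0$ for a.e.\ $t\in J$, and then $\Ha(Z\cap u(\partial U_t))=0$ by Proposition \ref{pr:good}\,\emph{b)}. Given $U\in\U_u$, take such a $t$ with $U\subset U_t$. In the open set $\imT(u,U)\setminus u(\partial U_t)$ we have
\[
 \deg(u,U_t,\cdot)=N(u,U_t,\cdot)\ge N(u,U,\cdot)\ge1\quad\text{a.e.}
\]
Since the degree is locally constant, that open set lies in $O$. Therefore $Z\cap\imT(u,U)\subset Z\cap u(\partial U_t)$, and we conclude that $\Ha(Z)=0$. Hence almost every line parallel to a coordinate axis misses $Z$. The last claim now follows from the characterization of Sobolev functions by absolute continuity on lines.
\end{proof}

The next lemma is known \cite{Mu88,BHM}. We include a proof by blow-up, in the spirit of \cite{Mu90}.

\begin{lem}\label{le:closure}
Let $u_j\in\Ap$ satisfy $u_j\weakc u$ in $W^{1,p}$ and $\det Du_j\weakc d$ in $L^1$, with $d>0$ a.e. Then $u\in\Ap$ and $M(Du_j)\weakc M(Du)$ in $L^1$.
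\end{lem}
\begin{proof}
As $p>n-1$, the minors of $Du_j$ of order less than $n$ converge to those of $Du$ weakly in $L^{p/(n-1)}$. The functions $g\circ u_j$ and $(\Div g)\circ u_j$ are uniformly bounded and converge in measure. So $u$ satisfies \eqref{eq:div} with $d$ in place of $\det Du$. This identity is inherited by the rescaled pairs
\[
 u^r(z)=\frac{u(x+rz)-u(x)}r,\qquad d^r(z)=d(x+rz),\qquad z\in Q .
\]
For a.e.\ $x$, they converge in $W^{1,p}\times L^1$ as $r\to0$ to $(Fz,d(x))$, where $F=Du(x)$. Hence $\Div[(\adj F)\,g(Fz)]=d(x)(\Div g)(Fz)$ for all $g$. The left-hand side equals $(\det F)(\Div g)(Fz)$, so $d(x)=\det Du(x)$.
\end{proof}

\begin{lem}\label{le:stable}
In the situation of Lemma \ref{le:closure}, there are a subsequence and sets $J$, $O$ as in Lemma \ref{le:image} such that:
\begin{enumerate}[a)]
\item Each compact subset of $O$ lies in $\imT(u_j,\Om)$ for all large $j$.
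\item $N_j:=N(u_j,\Om,\cdot)$ converges to $N:=N(u,\Om,\cdot)$ in $L^1(\Rn)$.
\end{enumerate}
\end{lem}
\begin{proof}
The embedding $W^{1,p}(\partial U^k)\subset C(\partial U^k)$ is compact. Integrating the corresponding Ehrling inequality over the parallel surfaces, we get, for all $k$ and $\eta>0$,
\[
 \int_k^{k+1}\max_{\partial U_t}|u_j-u|^p\dd t\le\eta\,\|u_j-u\|^p_{W^{1,p}(\Om)}+C_{k,\eta}\|u_j-u\|^p_{L^p(\Om)} .
\]
So the left-hand side tends to zero and, for a subsequence, $u_j\to u$ uniformly on $\partial U_t$ for a.e.\ $t$. Let $J$ be the set of such $t$ for which $U_t$ is good for $u$ and for all $u_j$. If $t\in J$ and $y\notin u(\partial U_t)$, then $\deg(u_j,U_t,\cdot)=\deg(u,U_t,y)$ in a fixed neighbourhood of $y$ for all large $j$. This gives \emph{a)}.

By Proposition \ref{pr:good}\,\emph{c)}, it also gives $\liminf_jN_j\ge N(u,U_t,\cdot)$ a.e. Letting $t\to\infty$ along a sequence in $J$, we find that $\liminf_jN_j\ge N$ a.e. Now \eqref{eq:area} and dominated convergence yield
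\[
 \int_{\Rn}|N_j-N|\dd y=2\int_{\Rn}(N-N_j)^+\dd y+\int_\Om(\det Du_j-\det Du)\dd x\to0 .\qedhere
\]
\end{proof}

\section{Compactness and lower bound}\label{se:lower}

Fix an $(n-1)$-rectifiable set $\Gamma\subset\partial\Om$ and a map $u_0:\Gamma\to\Rn$, and let $X:=L^1(\Om,\Rn)\times L^1(\Rn,\Rn)$. A pair $(u,\vn)\in X$ belongs to the admissible set $\B$ when $u\in\Ap$, $Du\in G$ a.e., the trace of $u$ on $\Gamma$ is $u_0$, and
\[
 \vn\in W^{1,s}(\imT(u,\Om),\Sn),\qquad\vn=0\ \text{ a.e.\ outside }\imT(u,\Om).
\]
In that case $\vn\circ u$ is well defined and has unit length a.e., by \eqref{eq:area} and Lemma \ref{le:image}. On $\B$ we set
\[
 I_{\mec}(u,\vn):=\int_\Om W(Du,\vn\circ u)\dd x,\qquad I_{\nem}(u,\vn):=\int_{\imT(u,\Om)}V(\vn,D\vn)\dd y,
\]
and we define $I^*_{\mec}$ and $I^*_{\nem}$ in the same way with $W^{qc}$ and $V^{tqc}$. The functionals $I:=I_{\mec}+I_{\nem}$ and $I^*:=I^*_{\mec}+I^*_{\nem}$ are extended by $\infty$ to $X\setminus\B$. For $G=SL(n)$, they are the functionals $I_1$ and $I_1^*$ of \cite{MO}.

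\begin{prop}\label{pr:lower}
Assume that $W^{qc}$ is polyconvex. Let $\sup_jI(u_j,\vn_j)<\infty$ and let $\{u_j\}$ be bounded in $L^1$. Then a subsequence converges in $X$ to some $(u,\vn)\in\B$ and satisfies
\[
 I^*(u,\vn)\le\liminf_{j\to\infty}I(u_j,\vn_j).
\]
\end{prop}
\begin{proof}
\emph{Step 1: the deformations.} By (W), the integrals $\int_\Om\omega(Du_j)\dd x$ are bounded. As $\theta$ is superlinear, a subsequence satisfies $u_j\weakc u$ in $W^{1,p}$ and $\det Du_j\weakc d$ in $L^1$. The extension of $\theta$ by $\infty$ to $\R$ is convex and lower semicontinuous, so $\int_\Om\theta(d)\dd x<\infty$ and $d>0$ a.e. By Lemma \ref{le:closure}, $u\in\Ap$ and $M(Du_j)\weakc M(Du)$ in $L^1$. In particular, $Du\in G$ a.e. The boundary condition passes to the weak limit. We take the subsequence, the set $O$ and the functions $N_j,N$ of Lemma \ref{le:stable}.

\emph{Step 2: the directors.} The measures of the sets $\imT(u_j,\Om)$ are bounded, by Lemma \ref{le:image}. By (V), so are the integrals of $|D\vn_j|^s$ over them. Lemma \ref{le:stable}\,\emph{a)}, Rellich's theorem on balls and a diagonal argument give $\vn\in W^{1,s}(O,\Sn)$ such that, for a subsequence, $\vn_j\to\vn$ a.e.\ in $O$ and weakly in $W^{1,s}(\Om',\Rn)$ for each open $\Om'\ssubset O$. Extend $\vn$ by zero. Then $(u,\vn)\in\B$ by Lemma \ref{le:image}. Almost everywhere outside $O$ we have $|\vn_j|\le N_j$ and $N=0$. Since $|O|<\infty$ and $N_j\to N$ in $L^1$, it follows that $\vn_j\to\vn$ in $L^1(\Rn,\Rn)$.

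\emph{Step 3: the compositions.} For $b\in C_c(\Rn,\Rn)$, formula \eqref{eq:area} gives
\[
 \int_\Om|\vn_j\circ u_j-\vn\circ u|\det Du_j\dd x\le\int_{\Rn}|\vn_j-b|\,N_j\dd y+\int_\Om|b\circ u_j-\vn\circ u|\det Du_j\dd x .
\]
In each integral on the right, the first factor is uniformly bounded and converges in measure, and the second converges at least weakly in $L^1$. Using \eqref{eq:area} again, we see that both integrals tend to $\int|\vn-b|\,N\dd y$, which can be made arbitrarily small by the choice of $b$. So the left-hand side tends to zero. Moreover, $\sup_j|\{\det Du_j<\delta\}|\to0$ as $\delta\to0$, because $\theta$ blows up at $0$. Hence $\vn_j\circ u_j\to\vn\circ u$ in measure.

\emph{Step 4: the energies.} Passing to a subsequence, we may assume that both terms of the energy converge. Apply Proposition \ref{pr:Young} with $w_j=u_j$ and $\vm_j=\vn_j\circ u_j$. Part \emph{b)} gives $\int M\dd\nu_x=M(Du(x))$ for a.e.\ $x$. Then part \emph{a)}, the inequality $W\ge W^{qc}$ and Lemma \ref{le:Jensen} give
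\[
 \lim_{j\to\infty}I_{\mec}(u_j,\vn_j)\ge\int_\Om\int W(A,\vn(u(x)))\dd\nu_x(A)\dd x\ge I^*_{\mec}(u,\vn).
\]
Next, apply the proposition in an open $\Om'\ssubset O$ with $w_j=\vm_j=\vn_j$, and call the measures $\mu_y$. The function $A\mapsto V(\vn(y),P_{\vn(y)}A)$ is continuous, has $s$-growth and lies below $V(\vn(y),\cdot)$. Its quasiconvexification at $D\vn(y)$ is $V^{tqc}(\vn(y),D\vn(y))$. So parts \emph{a)} and \emph{c)} give
\[
 \lim_{j\to\infty}I_{\nem}(u_j,\vn_j)\ge\int_{\Om'}\int V(\vn(y),A)\dd\mu_y(A)\dd y\ge\int_{\Om'}V^{tqc}(\vn,D\vn)\dd y .
\]
We finish by letting $\Om'$ increase to $O$.
\end{proof}

\section{Averaging and chain rule}\label{se:average}

Let $\Om'\subset\Rn$ be open. A \emph{pattern} in $\Om'$ consists of maps $\vp_0=0,\vp_1,\dots,\vp_k\in\La$ and a Borel partition $A_0,\dots,A_k$ of $\Rn$ with $A_1,\dots,A_k\ssubset\Om'$. Given $\ve>0$ and $a\in Q$, we tile $\Rn$ with the cubes $x'+\ve\bar Q$, $x'\in\ve(a+\Z^n)$. In each cube we place the test map selected by its corner:
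\[
 \xi_{\ve,a}(x'+\ve z):=\ve\vp_i(z)\qquad\text{for }z\in\bar Q\text{ and }x'\in\ve(a+\Z^n)\cap A_i .
\]
The maps $\xi_{\ve,a}$ are Lipschitz uniformly in $\ve$ and $a$, and $|\xi_{\ve,a}|\lesssim\ve$. We only consider $\ve$ so small that, for all $a$, the map $\xi_{\ve,a}$ has compact support in $\Om'$ and
\[
 v_{\ve,a}(x):=x+\xi_{\ve,a}(x)
\]
sends $\Om'$ into itself.

The whole upper bound rests on the next identity. The value $\sigma=1$ will be used for the deformation, and $\sigma=0$ for the director.

\begin{lem}\label{le:identity}
For $\sigma\in\{0,1\}$ and every Borel $f:\Rn\times\Rnn\to[0,\infty]$,
\begin{equation}\label{eq:identity}
\begin{split}
 &\int_Q\int_{\Rn}f\big(x+\sigma\xi_{\ve,a}(x),D\xi_{\ve,a}(x)\big)\dd x\dd a\\
 &\qquad=\sum_{i=0}^k\int_Q\int_{A_i}f\big(x+\ve z+\sigma\ve\vp_i(z),D\vp_i(z)\big)\dd x\dd z .
\end{split}
\end{equation}
\end{lem}
\begin{proof}
For $x\in A_i$, put $b(x):=\int_Qf(x+\ve z+\sigma\ve\vp_i(z),D\vp_i(z))\dd z$. Computed cube by cube, the inner integral on the left is $\ve^n\sum_{\ell\in\Z^n}b(\ve(a+\ell))$. Its integral over $a\in Q$ is $\int_{\Rn}b\dd x$, which is the right-hand side.
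\end{proof}

A suitable pattern achieves, on average, almost the best energy available at each point.

\begin{lem}\label{le:pattern}
Let $\sigma\in\{0,1\}$ and let $f:\Om'\times\Rnn\to[0,\infty]$ be Borel. Let $\{\vp_i\}_{i\ge0}\subset\La$, with $\vp_0=0$, be such that each $f_i(x):=\int_Qf(x,D\vp_i(z))\dd z$ is in $L^1(\Om')$. Then for each $\eta>0$ there is a pattern, with maps $\vp_0,\dots,\vp_k$, such that
\[
 \limsup_{\ve\to0}\int_Q\int_{\Om'}f\big(x+\sigma\xi_{\ve,a}(x),D\xi_{\ve,a}(x)\big)\dd x\dd a<\int_{\Om'}\inf_if_i\dd x+\eta .
\]
\end{lem}
\begin{proof}
Extend $f$ by zero for $x\notin\Om'$, and take compact sets $K_k$ increasing to $\Om'$. The integrable functions equal to $\min_{i\le k}f_i$ in $K_k$ and to $f_0$ elsewhere decrease to $\inf_if_i$. Fix $k$ for which the integral is less than $\int\inf_if_i+\eta$. For $1\le i\le k$, let $A_i$ be the set of points of $K_k$ at which $i$ is the first index attaining the minimum, and let $A_0$ be the rest of $\Rn$. Then
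\[
 \sum_{i=0}^k\int_{A_i}f_i\dd x<\int_{\Om'}\inf_if_i\dd x+\eta .
\]
The inner integral on the right of \eqref{eq:identity} is bounded by $\|f(\cdot,D\vp_i(z))\|_{L^1(\Rn)}$, which is integrable in $z$. For a.e.\ $z$, it tends to $\int_{A_i}f(x,D\vp_i(z))\dd x$ as $\ve\to0$, by the continuity of translations in $L^1$. So \eqref{eq:identity} tends to $\sum_i\int_{A_i}f_i\dd x$.
\end{proof}

The identity also shows that composition with $v_{\ve,a}$ preserves $\Ap$. The chain rule for generic translations goes back to \cite[Lemma A.2]{CD}. We note that the same kind of approximation carries \eqref{eq:div} along.

\begin{lem}\label{le:chain}
Let $u\in\Ap$, and consider a pattern in $\Om$ with $\det(\Id+D\vp_i)>0$ a.e.\ for all $i$. Then, for each small $\ve$ and a.e.\ $a\in Q$,
\[
 u\circ v_{\ve,a}\in\Ap\qquad\text{and}\qquad D(u\circ v_{\ve,a})=(Du\circ v_{\ve,a})\,Dv_{\ve,a}.
\]
Moreover, $\int_Q\|u\circ v_{\ve,a}-u\|_{L^1(\Om)}\dd a\to0$ as $\ve\to0$.
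\end{lem}
\begin{proof}
Write $v=v_{\ve,a}$ and $w=u\circ v$. For a Borel function $b$ in $\Om$, extended by zero, \eqref{eq:identity} gives
\begin{equation}\label{eq:pullback}
 \int_Q\|b\circ v\|_{L^1(\Om)}\dd a\le(k+1)\|b\|_{L^1(\Om)} .
\end{equation}
Consequently, if $b_l\to b$ in $L^r(\Om)$, $1\le r<\infty$, and we pass to a subsequence with $\sum_l\|b_l-b\|_{L^r}^r<\infty$, then
\begin{equation}\label{eq:generic}
 b_l\circ v\to b\circ v\quad\text{in }L^r(\Om),\qquad\text{for a.e.\ }a .
\end{equation}
Take $u_l\in C^\infty_c(\Rn,\Rn)$ converging to $u$ in $W^{1,p}(\Om,\Rn)$. Applying \eqref{eq:generic} to $u_l$ and $Du_l$, we find that $w\in W^{1,p}$ and $Dw=(Du\circ v)Dv$ for a.e.\ $a$. Applying \eqref{eq:pullback} to $\det Du$ and to the characteristic function of $\{\det Du\le0\}$, we find that $\det Dw$ is integrable and positive a.e., for a.e.\ $a$. Also by \eqref{eq:pullback},
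\[
 \int_Q\|w-u\|_{L^1(\Om)}\dd a\le(k+2)\|u_l-u\|_{L^1(\Om)}+C\ve\|Du_l\|_{L^\infty(\Rn)},
\]
and the last claim follows on letting $\ve\to0$ and then $l\to\infty$.

It remains to prove \eqref{eq:div} for $w$. Fix $g$, and put $Y:=(\adj Du)(g\circ u)$ and $b:=(\det Du)(\Div g)\circ u$. Both are integrable, and $\Div Y=b$ in $\Om$. Let $Y_l$ and $b_l$ be mollifications of their extensions by zero. Given $\phi\in C^1_c(\Om)$, for large $l$ we have $\Div Y_l=b_l$ on the compact set $v(\supp\phi)\subset\Om$. Piola's identity for the Lipschitz map $v$ then reads
\[
 \int_\Om\big[(\adj Dv)(Y_l\circ v)\cdot D\phi+(\det Dv)(b_l\circ v)\,\phi\big]\dd x=0 .
\]
By \eqref{eq:generic}, we can pass to the limit for all $a$ outside a null set independent of $\phi$. Since
\[
 (\adj Dv)(Y\circ v)=(\adj Dw)(g\circ w),\qquad(\det Dv)(b\circ v)=(\det Dw)(\Div g)\circ w,
\]
the limit is \eqref{eq:div} for $w$ and this $g$. Finally, it is enough to check \eqref{eq:div} for a countable set of fields $g$ that is dense in the $C^1$ norm.
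\end{proof}

\section{Recovery sequence}\label{se:recovery}

We now apply Lemma \ref{le:pattern} twice, first in the reference configuration and then in the deformed one. Polyconvexity plays no role in this section.

\begin{theorem}\label{th:recovery}
Every $(u,\vn)\in X$ is the limit in $X$ of a sequence $\{(u_j,\vn_j)\}$ with
\[
 \limsup_{j\to\infty}I(u_j,\vn_j)\le I^*(u,\vn).
\]
\end{theorem}
\begin{proof}
We may assume that $I^*(u,\vn)<\infty$. Then $(u,\vn)\in\B$ and, by \eqref{eq:Wqc}, $\omega(Du)\in L^1(\Om)$. Fix $\eta>0$. It suffices to find $w$ with $\|w-u\|_{L^1}<\eta$, and $\vn_j\to\vn$ in $L^1$, such that
\begin{equation}\label{eq:goal}
 \limsup_{j\to\infty}I(w,\vn_j)\le I^*(u,\vn)+2\eta .
\end{equation}

\emph{Step 1: the deformation.} We use Lemma \ref{le:pattern} in $\Om$, with $\sigma=1$, the maps $\vp_i$ of Lemma \ref{le:countable}, and
\[
 f(x,A):=W\big(Du(x)(\Id+A),\vn(u(x))\big).
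\]
By \eqref{eq:submult}, $f_i\lesssim\omega(Du)\int_Q\omega(\Id+D\vp_i)\dd z$ a.e., so $f_i\in L^1(\Om)$. By Lemma \ref{le:countable}, $\inf_if_i=W^{qc}(Du,\vn\circ u)$ a.e. As $\Id+D\vp_i\in G$ a.e., Lemma \ref{le:chain} applies to the resulting pattern. Thus, for a.e.\ $a$, the map $w_{\ve,a}:=u\circ v_{\ve,a}$ is in $\Ap$ and
\[
 f(v_{\ve,a},D\xi_{\ve,a})=W(Dw_{\ve,a},\vn\circ w_{\ve,a})\quad\text{a.e.\ in }\Om .
\]
Put $\Lambda:=I^*_{\mec}(u,\vn)+\eta$. For small $\ve$, Lemmas \ref{le:pattern} and \ref{le:chain} give
\[
 \int_Q\Big[\int_\Om W(Dw_{\ve,a},\vn\circ w_{\ve,a})\dd x+\frac\Lambda\eta\,\|w_{\ve,a}-u\|_{L^1}\Big]\dd a<\Lambda .
\]
So we can fix $\ve$ and $a$ for which $w:=w_{\ve,a}$ is in $\Ap$ and satisfies
\begin{equation}\label{eq:mec}
 \|w-u\|_{L^1}<\eta,\qquad\int_\Om W(Dw,\vn\circ w)\dd x<I^*_{\mec}(u,\vn)+\eta .
\end{equation}
In particular, $Dw\in G$ a.e.\ and $\omega(Dw)\in L^1(\Om)$.

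The maps $w$ and $u$ coincide outside a compact subset of $\Om$. Hence they have the same trace, and $\imT(w,U_t)=\imT(u,U_t)$ for a.e.\ large $t$. By Lemma \ref{le:image}, the sets $\imT(w,\Om)$ and $\Om':=\imT(u,\Om)$ agree up to a null set and carry the same Sobolev functions. So every director admissible for $u$ is admissible for $w$, with the same nematic energy.

\emph{Step 2: the director.} We use Lemma \ref{le:pattern} in $\Om'$, with $\sigma=0$, the maps $\psi_i$ of Lemma \ref{le:countable}, and
\[
 f(y,A):=V\big(\vn(y),D\vn(y)+P_{\vn(y)}A\big).
\]
Now $f_i\in L^1(\Om')$, by (V) and $|\Om'|<\infty$, and $\inf_if_i=V^{tqc}(\vn,D\vn)$ a.e. Choosing a suitable $a$ for each $\ve$ of a sequence tending to zero, we obtain uniformly Lipschitz maps $\xi_j$ with $\frac12\ge\|\xi_j\|_{L^\infty}\to0$ and
\begin{equation}\label{eq:nem}
 \int_{\Om'}V(\vn,D\vn+P_{\vn}D\xi_j)\dd y<I^*_{\nem}(u,\vn)+\eta .
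\end{equation}
Let $\Pi(y):=y/|y|$, and define $\vn_j:=\Pi(\vn+\xi_j)$ in $\Om'$ and $\vn_j:=0$ elsewhere. Then $(w,\vn_j)\in\B$, and $\vn_j\to\vn$ uniformly and in $L^1$. Since $D\vn_j=D\Pi(\vn+\xi_j)(D\vn+D\xi_j)$ and $D\Pi(\vn)=P_{\vn}$, we have
\[
 |D\vn_j-(D\vn+P_{\vn}D\xi_j)|\lesssim\|\xi_j\|_{L^\infty}(1+|D\vn|)\quad\text{a.e.\ in }\Om' .
\]
As $V$ is uniformly continuous on bounded subsets of $T^n\Sn$, the difference
\[
 V(\vn_j,D\vn_j)-V(\vn,D\vn+P_{\vn}D\xi_j)
\]
tends to zero a.e., and it is dominated by a multiple of $1+|D\vn|^s$. Likewise, $W(Dw,\vn_j\circ w)$ tends to $W(Dw,\vn\circ w)$ a.e., and it is dominated by $c\,\omega(Dw)$. Therefore, \eqref{eq:goal} follows from \eqref{eq:mec} and \eqref{eq:nem} by dominated convergence.
\end{proof}

\section{Relaxation}\label{se:relax}

The two bounds combine into the main result. The two choices of $G$ give \cite[Th.\ 8.1]{MO} and its incompressible counterpart.

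\begin{theorem}\label{th:main}
Assume (W) and (V), and suppose that $W^{qc}$ is polyconvex. Then $I^*$ is the lower semicontinuous envelope of $I$ in $X=L^1(\Om,\Rn)\times L^1(\Rn,\Rn)$, and every $(u,\vn)\in X$ satisfies
\begin{equation}\label{eq:relax}
 I^*(u,\vn)=\inf\Big\{\liminf_{j\to\infty}I(u_j,\vn_j):(u_j,\vn_j)\to(u,\vn)\text{ in }X\Big\}.
\end{equation}
If $I\not\equiv\infty$, the following also hold:
\begin{enumerate}[a)]
\item $I^*$ attains its minimum, and $\min I^*=\inf I$.
\item Each minimizer of $I^*$ is the limit in $X$ of a minimizing sequence of $I$.
\item If $\Ha(\Gamma)>0$, each minimizing sequence of $I$ has a subsequence converging in $X$ to a minimizer of $I^*$. If $\Ha(\Gamma)=0$, this is true after translating the pairs so that $\int_\Om u_j\dd x=0$.
\end{enumerate}
\end{theorem}

The condition $\Ha(\Gamma)>0$ is tacit in \cite{MO}. Without it the boundary condition is void and $I$ is invariant under the translations $(u,\vn)\mapsto(u+y_0,\vn(\cdot-y_0))$, so the normalization in \emph{c)} cannot be avoided.

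\begin{proof}
Let $(u_j,\vn_j)\to(u,\vn)$ in $X$ with $\liminf_jI(u_j,\vn_j)<\infty$. Applying Proposition \ref{pr:lower} to a subsequence that realizes the lower limit, we obtain the inequality $\le$ in \eqref{eq:relax}. Theorem \ref{th:recovery} gives the opposite inequality. Since $X$ is a metric space, the right-hand side of \eqref{eq:relax} is the lower semicontinuous envelope of $I$.

Suppose now that $I\not\equiv\infty$, and take a minimizing sequence, normalized as in \emph{c)} if $\Ha(\Gamma)=0$. After discarding finitely many terms, its energy is bounded, and $\{u_j\}$ is bounded in $L^1$ by (W) and Poincar\'e's inequality. By Proposition \ref{pr:lower}, a subsequence converges to a pair with $I^*(u,\vn)\le\inf I$. On the other hand, $\inf I\le\inf I^*$ by \eqref{eq:relax}. This proves \emph{a)} and \emph{c)}. For \emph{b)}, apply Theorem \ref{th:recovery} to the minimizer.
\end{proof}

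\end{document}
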